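# Periodic islands of surface homeomorphisms are uniformly bounded unless they spiral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koropecki and Tal proved that the periodic disks of a strictly toral nonwandering homeomorphism are bounded in the universal cover by a constant depending on the period. They asked whether this dependence is necessary. We show that it is not. More generally, we treat homeomorphisms isotopic to the identity on any closed orientable surface of positive genus, assuming only that certain fixed point sets are inessential. We prove that every nonwandering periodic disk is either uniformly bounded or uniformly close, in the universal cover, to one lift of one of finitely many disjoint simple closed geodesics. The dynamics is annular along each of these geodesics.

## 1. Introduction

Let $S$ be a closed orientable surface of genus at least one, with a flat or hyperbolic metric. Let $\pi:\tilde S\to S$ be its universal cover and $G$ the deck group. A *multicurve* is a possibly empty union of disjoint simple closed geodesics.

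A set is *inessential* if it has a neighbourhood all of whose loops are contractible in $S$, and *essential* otherwise. It is *fully essential* if its complement is inessential. For a homeomorphism $f$ of $S$, the set $\operatorname{Ine}(f)$ consists of the points having a neighbourhood with inessential orbit, and $\operatorname{Ess}(f)=S\setminus\operatorname{Ine}(f)$.

An **island** of $f$ is an open topological disk $U$ such that, for some $q\ge1$, we have $f^q(U)=U$ and $f^q|_U$ has no wandering points. The iterates of $U$ may overlap. If $f$ is nonwandering, every periodic open disk is an island. A *lifted island* is a component of $\pi^{-1}(U)$, and $\mathcal D(U)\le\infty$ denotes its diameter.

For a complete geodesic $\tilde c\subset\tilde S$, let $N_r(\tilde c)$ be its closed $r$-neighbourhood. The two components of $\tilde S\setminus N_r(\tilde c)$ are the *$r$-sides* of $\tilde c$.

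Suppose $f$ is isotopic to the identity. We say that $f$ is **annular along** a closed geodesic $c$ if there are a lift $\tilde f$ commuting with $G$, a lift $\tilde c$, and $r>0$ such that no $\tilde f$-orbit meets both $r$-sides of $\tilde c$. We call $f$ *annular* if this holds for some simple $c$. On the torus this is the definition of [KT14]. In higher genus the lift $\tilde f$ is unique, and $\pi(\operatorname{Fix}\tilde f)$ is the set of *contractible fixed points*.

### Previous results

Theorem A of Koropecki and Tal [KT14] says that a nonwandering homeomorphism of $\mathbb T^2$ isotopic to the identity satisfies one of the following.

1. Some $f^k$ is irrotational and has a fully essential fixed point set.
2. Some $f^k$ is annular.
3. $\operatorname{Ess}(f)$ is a fully essential continuum, and $\operatorname{Ine}(f)$ is a disjoint union of periodic disks $U$, with $\mathcal D(U)$ bounded *in terms of the period of $U$*.

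The map is *strictly toral* if (1) and (2) fail. Question G of [KT14] asks whether a strictly toral map can have $\sup\mathcal D(U)=\infty$.

The period-dependent bound was extended to every genus in [KT18] and reproved in [KLT]. Uniform bounds were obtained in the following cases.

- Addas-Zanata [AZ] treated area-preserving $C^{1+\varepsilon}$ diffeomorphisms of $\mathbb T^2$ whose rotation set has interior.
- García-Sassi and Tal [GT24, Theorem E] treated nonwandering homeomorphisms of $\mathbb T^2$ whose rotation set has interior.
- García-Sassi and Tal [GT26, Theorem D] treated, in every genus, nonwandering homeomorphisms isotopic to the identity that are pseudo-Anosov relative to a finite set. This condition is equivalent to the ergodic rotation set having interior.

To my knowledge the last result is the strongest one known. Related work [T, LT, GuT] bounds orbits and deviations rather than disks.

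### New results

Our theorem needs no hypothesis on the rotation set, no pseudo-Anosov hypothesis, and no recurrence outside the islands. It also describes exactly how uniformity can fail.

**Theorem 1.** *Let $f$ be a homeomorphism of $S$ isotopic to the identity. If $S$ is hyperbolic, assume that the set of contractible fixed points is inessential. If $S=\mathbb T^2$, assume that $\operatorname{Fix}(f^k)$ is inessential for all $k\geq 1$. Then there are $M>0$ and a multicurve $C$ such that:*

1. *every lifted island has diameter at most $M$, or lies in $N_M(\tilde c)$ for a single lift $\tilde c$ of a component of $C$;*
2. *$f$ (on the torus, a power of $f$) is annular along every component of $C$.*

The example in [KT18, §7] shows that $C$ cannot always be taken empty. The identity map shows that a hypothesis on fixed points is needed.

**Corollary 2.** *Let $f$ be a nonwandering homeomorphism of $S$ isotopic to the identity. Then one of the following holds.*

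1. *$S=\mathbb T^2$ and some $f^k$ is irrotational with fully essential fixed point set, or $S$ is hyperbolic and the set of contractible fixed points is essential.*
2. *Some power of $f$ is annular.*
3. *$\operatorname{Ess}(f)$ is a fully essential continuum, $\operatorname{Ine}(f)$ is a disjoint union of periodic disks, and a single constant bounds $\mathcal D(U)$ for all periodic open disks $U$ of all periods.*

*In particular, Question G of [KT14] has a negative answer.*

**Corollary 3.** *Let $S$ be hyperbolic and let $f$ be as in Theorem 1. If the homological Misiurewicz–Ziemian rotation set of $f$ is not contained in a union of two proper rational subspaces of $H_1(S,\mathbb R)$, then the islands of $f$ are uniformly bounded.*

Corollary 3 applies to all maps in [KT18, Theorem D], and so proves the uniformity expected in the introduction of that paper.

**Corollary 4.** *Let $f$ be a nonwandering homeomorphism of $\mathbb T^2$ in any isotopy class. Then its periodic open disks are uniformly bounded, or some $\operatorname{Fix}(f^k)$ is fully essential, or a lift $F$ of some $f^k$ satisfies $\sup_{n,z}|\langle F^n(z)-z,v\rangle|<\infty$ for some nonzero $v\in\mathbb Z^2$.*

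### Method

Section 3 shows that islands cannot cross far over a curve lying in a relative pseudo-Anosov piece. The estimate comes from the shadowing arguments of Handel [H] and Fathi [Fa]. Nielsen–Thurston theory is applied to periodic trajectories in the spirit of Kra [Kr] and Llibre–MacKay [LM].

Section 4 attaches a subsurface to each island and proves a three-island lemma that does not involve the period. It is inspired by the linking lemma of [KT14] and the triple boundary lemma of [KLT]. Section 5 applies these tools to Hausdorff limits of islands in the compactified hyperbolic plane. Section 6 treats the torus, and Section 7 proves the corollaries.

## 2. Standard facts

**Recurrence.** If a surface homeomorphism has no wandering points, neither do its powers, and forward recurrent points are dense. Hence $f$ and $f^k$ have the same islands for $k\ne0$. By Brouwer's theorem, an orientation-preserving nonwandering homeomorphism of an open disk has a fixed point.

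**Transverse foliations.** For an isotopy $I$ from the identity to $f$, let $I(z)$ be the trajectory from $z$ to $f(z)$, and let $I^m(z)=I(z)I(fz)\cdots I(f^{m-1}z)$. Given any such isotopy, [BCL] and [LC] provide another one $I$ and an oriented topological foliation $\mathcal F$ with the following properties.

- The closed set $X$ of points fixed throughout $I$ contains the points fixed throughout the given isotopy.
- $\mathcal F$ is a foliation of $S\setminus X$.
- For $z\notin X$, the path $I(z)$ is homotopic in $S\setminus X$, with fixed endpoints, to a path positively transverse to $\mathcal F$.

**Nielsen–Thurston theory** [CB, HT]. Let $P$ be a finite $f$-invariant set with $\chi(S\setminus P)<0$. Some orientation-preserving power $h=f^N$ fixes $P$ pointwise and is isotopic rel $P$ to a map $\phi$ of the following form. It preserves each of finitely many disjoint closed *reducing annuli* in $S\setminus P$. It also preserves each component of their complement in $S\setminus P$, called a *piece*. On each piece, $\phi$ is the identity or is of pseudo-Anosov type.

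**Surface groups.** A nontrivial finitely generated subgroup of a free group or hyperbolic surface group has finite index in its normalizer. When $S$ is hyperbolic, we write $\overline S=\tilde S\cup\partial\tilde S$ and use the following facts.

- **(F1)** The stabilizer in $G$ of a point of $\partial\tilde S$ is trivial or cyclic. Distinct axes of elements of $G$ have no common endpoint.
- **(F2)** Let $H\subset G$ be nontrivial and finitely generated, with limit set $\Lambda$. The endpoint pairs of axes of elements of $H$ are dense among pairs of distinct points of $\Lambda$. If $\Lambda$ contains a fixed point of $T\in G\setminus\{1\}$, then a nonzero power of $T$ lies in $H$.
- **(F3)** Any family $\mathcal B$ of closed geodesics fills a geodesic subsurface. More precisely, there are a multicurve $C_0$ and a union $A$ of components of $S\setminus C_0$ such that every member of $\mathcal B$ lies in $A\cup C_0$, and every complete geodesic that meets $A$ or crosses $C_0$ crosses a member of $\mathcal B$.

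Here and below, geodesics *cross* if they intersect transversally.

## 3. Blocking curves

A closed geodesic is **blocking** if, for some $r$, no lifted island meets both $r$-sides of one of its lifts. A noncontractible loop is blocking if a closed geodesic homotopic to it is. On the torus, this means that lifted islands have uniformly bounded width in the direction perpendicular to the geodesic.

**Lemma 3.1.** *Let $f$ be any homeomorphism of $S$, and let $Y$ be a pseudo-Anosov piece relative to a finite invariant set $P$. Every loop $\beta\subset Y$ that is noncontractible in $S$ is blocking.*

*Proof.* Give $S\setminus P$ its complete conformal hyperbolic metric, so that the inclusion into $S$ is Lipschitz. Let $\mathbb D$ be its universal cover. Realize $Y$ as an open subsurface with geodesic boundary, and choose the representative $\phi$ of $h=f^N$ to preserve the two measured geodesic laminations $\mu^\pm$ of $Y$.

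These laminations are compact and have no closed leaves. Every complete geodesic meeting $Y$ has positive transverse measure for at least one of them.

For $a,b\in\overline{\mathbb D}$, let $i^\pm(a,b)$ be the measure of the set of lifted leaves of $\mu^\pm$ that separate $a$ from $b$. These functions are deck-invariant and lower semicontinuous. On $\mathbb D$ they are continuous pseudometrics.

Let $\hat h,\hat\phi$ be lifts joined by the lifted isotopy. They induce the same automorphism of the deck group, and they extend continuously to $\overline{\mathbb D}$ with the same boundary values (see [CC]). For some $\lambda>1$,
$$i^\pm(\hat\phi a,\hat\phi b)=\lambda^{\pm1}\,i^\pm(a,b).$$
The function $a\mapsto i^+(\hat ha,\hat\phi a)$ is continuous and deck-invariant, and it vanishes deep in the cusps. It is therefore bounded, say by $\kappa/2$.

*Step 1. There is $L$ such that, for every island $U$, each component $\hat U\subset\mathbb D$ of the preimage of $U\setminus P$ has $i^\pm$-diameter at most $L$.*

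Choose $q\geq1$ with $h^q(U)=U$, and a deck transformation $R$ such that $g=R\hat h^q$ preserves $\hat U$. Let $H$ be the stabilizer of $\hat U$ in the deck group. Let $a\in\hat U$ lie over a forward recurrent point of $h^q$. We define a point $o$ and a sequence $(u_k)$ in two cases.

If $U\cap P=\emptyset$, then $H$ is trivial. Let $o\in\hat U$ be a fixed point of $g$, and put $u_k=i^+(\hat h^ka,\hat h^ko)$.

If $U\cap P\ne\emptyset$, then $H$ is nontrivial. We claim that it preserves a complementary region $\Omega$ of the lift of $\mu^+$. If $U\cap P$ is a single point, $H$ preserves a small horoball and the claim follows. Otherwise, take a closed disk $D\subset U$ containing $U\cap P$ in its interior. The isotopy class of $\partial D$ in $S\setminus P$ is $h^q$-invariant. Its geodesic representative therefore has zero measure for $\mu^\pm$, so it misses $Y$. The disk bounded by this geodesic cannot contain $\beta$, so it also misses $Y$. Since $H$ preserves a lift of this punctured disk, the claim follows.

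The region $\Omega$ is unique. Indeed, a nontrivial deck transformation preserving two regions would preserve the boundary leaf of one that faces the other, giving a closed leaf. Since $R\hat\phi^q$ normalizes $H$, it preserves $\Omega$. Choose $o\in\Omega$ and put $u_k=i^+(\hat h^ka,\hat\phi^ko)$.

In both cases $i^+(\cdot,o)$ is $H$-invariant, and
$$u_{k+1}\ge\lambda u_k-\kappa,\qquad u_{qm}=i^+(g^ma,o).$$
By recurrence, $(u_k)$ has a bounded subsequence. This forces $u_0\le\kappa/(\lambda-1)$. Such points $a$ are dense in $\hat U$, so its $i^+$-diameter is at most $2\kappa/(\lambda-1)$. The same argument for $h^{-1}$ bounds the $i^-$-diameter.

*Step 2.* Suppose $\beta$ is not blocking, and fix a lift $\tilde\beta\subset\tilde S$. Then there are lifted islands $\tilde U_n$ and points $a_n,b_n\in\tilde U_n\setminus\pi^{-1}(P)$, separated by $\tilde\beta$, whose distances to $\tilde\beta$ tend to infinity.

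Lift to $\mathbb D$ a path from $a_n$ to $b_n$ in $\tilde U_n\setminus\pi^{-1}(P)$, and call its endpoints $\hat a_n,\hat b_n$. The geodesic segment $[\hat a_n,\hat b_n]$ projects to a path in $\tilde S$ from $a_n$ to $b_n$. It therefore contains a point $\hat z_n$ lying over $\tilde\beta$. Since the projection is Lipschitz, both endpoints become infinitely far from $\hat z_n$.

After deck transformations and passage to a subsequence, $\hat z_n$ converges to a point over $\beta\subset Y$, and the segments converge to a complete geodesic $(\xi,\eta)$ through that point. Hence $i^+(\xi,\eta)+i^-(\xi,\eta)>0$. But Step 1, applied to the iterates of the islands, gives for every $k\in\mathbb Z$
$$\lambda^{\pm k}i^\pm(\xi,\eta)=i^\pm(\hat h^k\xi,\hat h^k\eta)\le\liminf_n i^\pm(\hat h^k\hat a_n,\hat h^k\hat b_n)\le L.$$
This is a contradiction. ∎

From now until Section 7, $f$ is isotopic to the identity.

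**Lemma 3.2.** *Let an isotopy $I$ from the identity to $f$ fix a finite set $X_0$ pointwise, and suppose $\Sigma=S\setminus X_0$ has $\chi(\Sigma)<0$. Let $P\supset X_0$ be finite and invariant, and let $N$ be as in Section 2. There are finitely many disjoint connected open subsurfaces of $\Sigma$ of finite type, called blocks, with the following property.*

*If $x\in P\setminus X_0$ and the loop $I^N(x)$ is noncontractible in $\Sigma$, then a positive power of this loop is homotopic in $\Sigma$ into a block $Z$. Moreover, either $Z$ is an annulus, or all loops in $Z$ that are noncontractible in $S$ are blocking.*

*Proof.* Remove from $\Sigma$ the reducing annuli that are noncontractible in $\Sigma$. The blocks are the remaining components. Each block $Z$ is $\phi$-invariant, $\pi_1$-injective in $\Sigma$, and not simply connected. It is the union of one piece $Y$, finitely many points of $P$, and finitely many invariant closed disks. In particular, $\pi_1(Y)\to\pi_1(Z)$ is onto.

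Let $Z$ be the block containing $x$. Follow $I^N$ by the isotopy rel $P$ from $h$ to $\phi$. This gives an isotopy $J$ of $\Sigma$ from the identity to $\phi$, whose track at $x$ is $I^N(x)$. Thus $\phi$ acts on $\pi_1(\Sigma,x)$ by conjugation by this loop. The loop therefore normalizes $\pi_1(Z,x)$, and so a positive power of it lies in $\pi_1(Z,x)$.

Suppose $Z$ is not an annulus, so that $\pi_1(Z)$ has trivial centralizer in $\pi_1(\Sigma)$. If $\phi$ were the identity on $Y$, the $J$-track of each point of $Y$ would centralize $\pi_1(Z)$, and hence be contractible. The lift of $\phi$ to the universal cover of $\Sigma$ determined by $J$ would then fix all points over $Y$. It would preserve every lift of the attached disks, and so it would fix the lifts of $x$. This contradicts the hypothesis on $I^N(x)$. Hence $Y$ is pseudo-Anosov, and Lemma 3.1 applies. ∎

A *periodic geodesic* is a closed geodesic homotopic, up to multiplicity, to the trajectory loop of a periodic point.

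**Corollary 3.3.** *If $S$ is hyperbolic, the periodic geodesics that are not blocking form a multicurve $C_1$.*

*Proof.* Given two of them, apply Lemma 3.2 with $X_0=\emptyset$ and $P$ the union of the corresponding orbits. Their blocks are annuli, which are equal or disjoint. ∎

## 4. Carriers and the three-island lemma

Fix $I,X,\mathcal F$ as in Section 2. Let $\tilde f$ be the lift determined by $I$, and put $\tilde X=\pi^{-1}(X)$. In this section we assume that **$X$ is inessential, and nonempty if $S$ is the torus.**

### Boxes

The set $X$ lies in a finite union of disjoint closed disks. We can therefore choose a triangulation of $S$ whose 1-skeleton $\Theta$ misses $X$. Let $W$ be the component of $S\setminus X$ containing $\Theta$. The isotopy preserves $W$.

The endpoints of a positively transverse path can be moved slightly without losing transversality. Hence each $z\in\Theta$ has a small open disk neighbourhood $V\subset W$ with the following property.

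> **(∗)** Suppose $y,f^m(y)\in V$ and $m\ge2$. Close up $I^m(y)$ through $z$ by paths in $V$. The resulting loop is homotopic in $S\setminus X$, with base point $z$ fixed, to a positively transverse loop.

Cover $\Theta$ by finitely many such disks, called *boxes*. There is $D>0$ such that:

> **(∗∗)** If $E\subset\tilde S$ is connected and has diameter greater than $D$, then every point of $E$ is within distance $D$ of the centre of a lifted box that meets $E$.

Indeed, for large $D$ such a set meets the boundary of every lifted triangle that it meets. The boxes and $D$ do not depend on any island.

### Carriers

**Lemma 4.1.** *Let $x\in W$ be periodic. Some loop $I^m(x)$ is freely homotopic in $S\setminus X$ to a loop $\Gamma^*$ in a connected open subsurface $Z\subset S\setminus X$ of finite type, which is of one of the following types:*

- **(I)** *$Z$ is inessential.*
- **(II)** *$Z$ is essential, and all its loops that are noncontractible in $S$ are blocking.*
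- **(III)** *$Z$ is an essential annulus, and $I^m(x)$ is noncontractible in $S$.*

*Proof.* Take a compact connected subsurface of $W$ whose interior contains $\Theta$ and the whole trajectory of $x$. The closures of its complementary components are disjoint disks. Let $D_1,\dots,D_s$ be those that meet $X$, and form $X_0$ by choosing one point of $X$ in each. Then $\Sigma=S\setminus X_0$ has negative Euler characteristic.

There is a homeomorphism $j:\Sigma\to S\setminus\bigcup D_i$ that fixes the trajectory of $x$ pointwise and is homotopic in $S$ to the inclusion. If the trajectory loop is contractible in $\Sigma$, it is therefore contractible in $S\setminus X$, and we take for $Z$ a small disk around $x$. Otherwise, apply Lemma 3.2 to the union of $X_0$ and the orbit of $x$, and take the image of the resulting block under $j$. If the block is an essential annulus, the loop is a nonzero power of its core, which gives type (III). ∎

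For each island $U\subset W$, choose a periodic point $x\in U$ together with $Z$, $\Gamma^*$ and a homotopy as in the lemma. Call $Z$ the **carrier** of $U$.

Given a lift $\tilde U$, let $\tilde x\in\tilde U$ lie over $x$. The lifted homotopy takes the full trajectory of $\tilde x$ to a lift $\tilde\Gamma^*$, which lies in a component $\tilde Z$ of $\pi^{-1}(Z)$. If $Z$ is essential, the stabilizer of $\tilde Z$ in $G$ is nontrivial and finitely generated. If $S$ is also hyperbolic, let $\Lambda(\tilde U)$ be the limit set of this stabilizer, and let $Q(\tilde U)\subset\tilde S$ be the convex hull of $\Lambda(\tilde U)$. These assignments are $G$-equivariant.

**Lemma 4.2 (three islands).** *Let $\tilde U$ be a lift of an island $U$, and let $T_1,T_2,T_3\in G$ be distinct. In each of the following cases, no lifted box meets all three sets $\tilde U_1,\tilde U_2,\tilde U_3$.*

- **(a)** *$U$ meets $X$, and $\tilde U_i=T_i\tilde U$.*
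- **(b)** *$U\subset W$ has an inessential carrier, and $\tilde U_i=T_i\tilde U$.*
- **(c)** *$S$ is hyperbolic, $U\subset W$ has an essential carrier, the sets $T_i\Lambda(\tilde U)$ lie in pairwise disjoint closed arcs $J_i\subset\partial\tilde S$, and $\tilde U_i=T_i\tilde f^{k_i}\tilde U$ for some integers $k_i$.*

*Proof.* Suppose a lift $\tilde V$ of a box $V$, with centre $\tilde z$, meets all three sets. Put $U_i=\pi(\tilde U_i)$.

*Step 1: transverse loops.* Choose $q\geq1$ with $f^q(U)=U$. In cases (b) and (c), take $q$ to be a multiple of the integer $m$ of Lemma 4.1.

Choose $\tilde y_i\in\tilde U_i\cap\tilde V$ over a forward recurrent point $y_i$ of $f^q$. For some multiple $m_i\ge2$ of $q$, we can close up $I^{m_i}(y_i)$ by a short arc in $U_i\cap V$. By (∗), the resulting loop is homotopic in $S\setminus X$ to a positively transverse loop. The lift through $\tilde y_i$ corresponds to a lift $\tilde\Gamma_i$ through $\tilde z$.

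Now slide $y_i$ along a path in the disk $U_i$, closing up the trajectory at each stage by a straight segment in a chart $U_i\cong\mathbb R^2$.

In case (a), slide $y_i$ to a point of $X$. Here $\tilde f^q(\tilde U_i)=\tilde U_i$, so $\tilde\Gamma_i$ is a closed loop. The sliding contracts it without meeting any point of $\tilde X\setminus\tilde U_i$.

In cases (b) and (c), slide $y_i$ to $f^{k_i}(x)$, where $k_i=0$ in case (b). Then apply the homotopy of Lemma 4.1. This deforms $\tilde\Gamma_i$, avoiding $\tilde X$ and moving points a bounded distance, to a path $\tilde\Gamma_i^*$ with image $T_i\tilde\Gamma^*\subset T_i\tilde Z$.

*Step 2: winding functions.* If $\tilde\Gamma_i$ is closed, let $w_i:\tilde S\setminus\tilde\Gamma_i\to\mathbb Z$ be its winding number. Otherwise we are in case (c), and $\tilde\Gamma_i$ is a proper path with both ends in $J_i$. We then define $w_i$ by algebraic intersection number, normalized to vanish near $\partial\tilde S\setminus J_i$.

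Each $w_i$ is locally constant. For $i\ne j$, the set $\{w_i\ne0\}\cap\{w_j\ne0\}$ is bounded. We claim:

> **(†)** At each point of $\tilde X$, at most one $w_i$ is nonzero.

In case (a), $w_i$ vanishes on $\tilde X\setminus\tilde U_i$ and the sets $\tilde U_i$ are disjoint, so (†) holds.

In the other cases, define $w_i^*$ from $\tilde\Gamma_i^*$ in the same way. By Step 1, $w_i=w_i^*$ on $\tilde X$. The sets $T_i\tilde Z$ are distinct components of $\pi^{-1}(Z)$, so they are disjoint. Hence $w_i^*$ is constant on $T_j\tilde Z$ for $j\ne i$.

This constant is zero. In case (b), a nonzero value would put $\tilde\Gamma_j^*$ in a bounded complementary component of its isometric copy $\tilde\Gamma_i^*$, making its diameter strictly smaller. In case (c), $T_j\tilde Z$ accumulates on $J_j$, near which $w_i^*=0$.

Put $O_i=\{w_i^*\ne0\}$. The boundary of $O_i\cap O_j$ lies in
$$(\tilde\Gamma_i^*\cap\overline{O_j})\cup(\tilde\Gamma_j^*\cap\overline{O_i})=\emptyset .$$
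Since $O_i\cap O_j\neq\tilde S$, it is empty. This proves (†).

*Step 3: the leaf through $\tilde z$.* By positive transversality, $w_i$ is monotone along each leaf of the lifted foliation, and it jumps at every intersection with $\tilde\Gamma_i$. In particular, $\tilde\Gamma_i$ meets no closed leaf of $\tilde S$.

Along the leaf through $\tilde z$, each $w_i$ is monotone and nonconstant. It is therefore nonzero, where defined, on a positive or a negative half-leaf. Two of the functions, say $w_1$ and $w_2$, are then nonzero on a common half-leaf, which is bounded by Step 2. By the Poincaré–Bendixson theorem, its limit set contains a point of $\tilde X$ or is a closed leaf $\ell$.

In the first case, both functions are nonzero at that point, contradicting (†).

In the second case, both are nonzero on $\ell$. The disk bounded by $\ell$ contains a point $p\in\tilde X$. For $i=1,2$, the path $\tilde\Gamma_i$ misses $\ell$. It cannot lie inside $\ell$, since then $w_i$ would vanish on $\ell$. So it lies outside, and $w_i(p)=w_i(\ell)\ne0$. This again contradicts (†). ∎

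**Corollary 4.3.** *There is $M_0$ such that every island with $\mathcal D(U)>M_0$ lies in $W$ and has an essential carrier.*

*Proof.* An island in a component of $S\setminus X$ other than $W$ lies in one triangle. If $U$ meets $X$ or has an inessential carrier, Lemma 4.2 shows that $\tilde U$ meets at most two lifts of each box. By (∗∗), the connected set $\tilde U$ is then covered by a bounded number of balls of radius $D$. ∎

## 5. Proof of Theorem 1 in higher genus

Points of $X$ are contractible fixed points, so $X$ is inessential and Section 4 applies. The map $\tilde f$ extends to $\overline S$ by the identity on the boundary. Closures in this section are taken in $\overline S$.

Let $\mathcal K$ be the set of Hausdorff limits of closures of lifted islands. It is a compact family of continua, invariant under $G$ and $\tilde f$. Let $\mathcal L$ be the set of complete geodesics whose two endpoints lie in a common member of $\mathcal K$. It follows from the definitions that **no member of $\mathcal L$ crosses a lift of a blocking geodesic.**

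**Lemma 5.1.** *Let $\tilde b$ be a lift of a closed geodesic $b$. Suppose a continuum $E\subset\overline S$ contains both endpoints of $\tilde b$, and $\tilde f^k(E)\subset\overline{N_r(\tilde b)}$ for all $k\in\mathbb Z$. Then $f$ is annular along $b$.*

*Proof.* Let $B_-,B_+$ be the $r$-sides of $\tilde b$, each together with its open arc at infinity. If $\tilde f^k(B_-)$ met $B_+$, their union would contain a path joining the two arcs and missing $\tilde f^k(E)$. This is impossible, because $\tilde f^k(E)$ is a continuum containing both endpoints of $\tilde b$. ∎

**Proposition 5.2.** *There is $M_1\ge M_0$ such that every lifted island $\tilde U$ of diameter greater than $M_1$ lies within distance $M_1$ of $Q(\tilde U)$.*

*Proof.* Otherwise there are lifted islands $\tilde U_n$, with diameters tending to infinity, and points $a_n\in\tilde U_n$ with $d(a_n,Q_n)\to\infty$. Here $\tilde Z_n,\Lambda_n,Q_n$ denote the objects attached to $\tilde U_n$, and $H_n$ is the stabilizer of $\tilde Z_n$.

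After deck transformations and passage to a subsequence, $a_n\to a\in\tilde S$ and the closures of $\tilde U_n$ converge to some $K\in\mathcal K$. Since $Q_n$ leaves every compact set, we may also assume that $\Lambda_n$ converges to a single point $\zeta\in\partial\tilde S$.

The continuum $K$ meets $\partial\tilde S$. By the boundary bumping theorem, the component $K_0$ of $K\cap\tilde S$ containing $a$ is unbounded. Put
$$O=\bigcup_{k\in\mathbb Z}\tilde f^k(K_0).$$

*Step 1: $O$ stays near an axis.* Fix a lifted box $\tilde V$, and consider the elements $R\in G$ such that $O$ meets $R\tilde V$. We claim that $R^{-1}\zeta$ takes at most two values.

Suppose $R_1,R_2,R_3$ gave three different values. Since $\tilde V$ is open, there would be integers $k_i$ such that each $R_i^{-1}\tilde f^{k_i}\tilde U_n$ meets $\tilde V$ for large $n$. For large $n$, the sets $R_i^{-1}\Lambda_n$ also lie in disjoint arcs. This contradicts Lemma 4.2(c).

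These elements $R$ therefore lie in at most two cosets $G_\zeta R$ of the stabilizer $G_\zeta$. Applying (∗∗) to each $\tilde f^k(K_0)$, we see that $O$ is within bounded distance of a $G_\zeta$-orbit. Since $O$ is unbounded, $G_\zeta$ is infinite cyclic. Let $T$ generate it and let $\tilde b$ be its axis. Then $O\subset N_r(\tilde b)$ for some $r$.

*Step 2: $\tilde b\in\mathcal L$, and $f$ is annular along $\pi(\tilde b)$.* The closure of $K_0$ contains an endpoint of $\tilde b$. Replacing $T$ by its inverse if necessary, we may assume that this endpoint is repelling for $T$. Let $E$ be a subsequential Hausdorff limit of $T^j\overline{K_0}$ as $j\to+\infty$. It contains both endpoints of $\tilde b$ and lies in a member of $\mathcal K$, so $\tilde b\in\mathcal L$. Since $T$ commutes with $\tilde f$, all iterates of $E$ lie in $\overline{N_r(\tilde b)}$. Lemma 5.1 now applies.

*Step 3: contradiction.* The set $K_0$ meets infinitely many lifted boxes, and they fall into finitely many $\langle T\rangle$-orbits. So there are a lifted box $\tilde V$ and integers $j_1,j_2,j_3$, pairwise at distance at least $2$, such that each $T^{j_i}K_0$ meets $\tilde V$. Fix $n$ so large that each $T^{j_i}\tilde U_n$ meets $\tilde V$ and $\tilde b\not\subset Q_n$. Then no nonzero power of $T$ lies in $H_n$. By (F2), $\Lambda_n$ contains no endpoint of $\tilde b$.

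Suppose $\Lambda_n$ meets both open arcs bounded by these endpoints. By (F2), the axis of some element of $H_n$ crosses $\tilde b$. If the carrier has type (II), this axis lifts a blocking geodesic, contradicting $\tilde b\in\mathcal L$. If it has type (III), the lifted orbit of a periodic point runs from one end of this axis to the other, contradicting annularity.

Thus $\Lambda_n$ lies in one of the two open arcs. Identify that arc with $\mathbb R$ so that $T$ acts by $t\mapsto t+1$, and let $J$ be the smallest closed interval containing $\Lambda_n$. If $J$ had length greater than $1$, then by (F2) some lifted loop in $\tilde Z_n$ would have endpoints more than $1$ apart. It would meet its image under $T$, although $\tilde Z_n$ and $T\tilde Z_n$ are disjoint.

So $J$ has length at most $1$, and the three arcs $T^{j_i}J$ are disjoint. This contradicts Lemma 4.2(c). ∎

**Proposition 5.3.** *$\mathcal L$ is the set of all lifts of the components of a multicurve $C$.*

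*Proof.* Apply (F3) to the family of blocking geodesics, obtaining $A$ and $C_0$. Let $C_1$ be as in Corollary 3.3. Every closed geodesic homotopic into a carrier lies in the closed set $A\cup C_0\cup C_1$.

Let $\gamma\in\mathcal L$. Its endpoints are limits of points of lifted islands $\tilde U_n$ whose diameters tend to infinity. By Proposition 5.2, they are limits of points of $Q(\tilde U_n)$, and hence of points of $\Lambda(\tilde U_n)$. By (F2), $\gamma$ is a limit of lifts of closed geodesics homotopic into carriers. Thus
$$\pi(\gamma)\subset A\cup C_0\cup C_1 .$$
Since $\pi(\gamma)$ crosses no blocking geodesic, it misses $A$ and does not cross $C_0$. It is therefore a component of $C_0$, or a component of $C_1$ that does not cross $C_0$. These curves form a multicurve, and $\mathcal L$ is $G$-invariant. ∎

We now show that $C$ satisfies Theorem 1. By (F1), distinct members of $\mathcal L$ have no common endpoint.

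*Assertion (2).* Let $\tilde c\in\mathcal L$, with stabilizer $\langle T\rangle$. Let $E$ be the union of all members of $\mathcal K$ that contain both endpoints of $\tilde c$. This is a continuum invariant under $T$ and $\tilde f$. It has no other point at infinity, since such a point would give a second member of $\mathcal L$ sharing an endpoint with $\tilde c$.

It follows that $E\subset\overline{N_r(\tilde c)}$ for some $r$. Otherwise, translating points of $E$ far from $\tilde c$ by powers of $T$ would produce a third point at infinity. By Lemma 5.1, $f$ is annular along $\pi(\tilde c)$.

*Assertion (1).* Suppose that for each $n$ there is a lifted island $\tilde U_n$ of diameter greater than $n$ that lies in no $N_n(\tilde c)$ with $\tilde c\in\mathcal L$. Choose $a_n,b_n\in\tilde U_n$ more than $n$ apart, and translate their midpoints into a fixed compact set. Along a subsequence, $a_n$ and $b_n$ converge to the two endpoints of some $\tilde c\in\mathcal L$.

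Choose $e_n\in\tilde U_n$ with $d(e_n,\tilde c)>n$. Translate again, by the stabilizer of $\tilde c$, so that the orthogonal projections of $e_n$ to $\tilde c$ stay bounded. Along a subsequence, $e_n$ converges to a point at infinity that is not an endpoint of $\tilde c$. The distance between the projections of $a_n$ and $b_n$ still tends to infinity. So, along a further subsequence, one of $a_n,b_n$ converges to an endpoint of $\tilde c$. This gives a member of $\mathcal L$ sharing exactly one endpoint with $\tilde c$, a contradiction. ∎

## 6. Proof of Theorem 1 on the torus

We use three known results about homeomorphisms of $\mathbb T^2$ isotopic to the identity.

- Every rational vector in the interior of the rotation set is the rotation vector of a periodic point [Fr].
- If the rotation set is a nondegenerate segment of rational slope containing rational points, then some power of the map is annular [Da, Theorem A].
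- If the fixed point set is inessential, then every invariant open disk without wandering points has bounded lifts [KT18, Theorem A].

If the islands are uniformly bounded, take $C=\emptyset$. Assume they are not. Then at most one direction is blocking. It suffices to find a blocking direction along which a power of $f$ is annular.

Since islands exist, we may replace $f$ by a power having a fixed point $p$. Composing an isotopy with translations, we can make it fix $p$. Choose $I,X,\mathcal F$ with $p\in X$, so that Section 4 applies. The lift $\tilde f$ fixes the lifts of $p$.

The rotation set has empty interior. Otherwise two periodic points would have linearly independent rotation vectors. Apply Lemma 3.2 with $X_0=\{p\}$ and $P$ containing both orbits. Loops in independent homology classes intersect, so the two blocks coincide and are not an annulus. This gives two blocking directions, which is impossible.

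In each of the two cases below, we change coordinates by $SL_2(\mathbb Z)$ to make the relevant direction horizontal. We write $y$ for the vertical coordinate.

**Case 1: some periodic point $x$ has nonzero rotation vector.** The rotation set is a segment containing this vector and $0$. Make it horizontal. By [Da], and because $\tilde f$ has a fixed point, there is $r$ such that every iterate of $\tilde f$ changes $y$ by at most $r$. It remains to show that the horizontal direction is blocking.

Let $\tilde U$ be a lifted island. It is bounded, by [KT18] applied to a power $f^q$ that preserves its projection. The lift $g$ of $f^q$ that preserves $\tilde U$ therefore differs from $\tilde f^q$ by a horizontal translation. One of $p,x$ has nonzero rotation vector for $g$. Replacing $g$ by its inverse if necessary, assume that this vector points to the right.

Choose a lift $z$ of that point to the left of $\tilde U$, with $0\le y(z)\le1$. Let $\sigma$ be the leftward horizontal ray from $z$. For large $m$, the point $g^m(z)$ lies to the right of $\tilde U$. Then $g^m(\sigma)$ and the rightward horizontal ray from $g^m(z)$ form a proper path that misses $\tilde U$ and joins the two ends of $\mathbb R\times[-r,r+1]$.

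Hence $\tilde U$ does not meet both sides of this strip. The strip does not depend on $\tilde U$, so the horizontal direction is blocking.

**Case 2: all periodic points have rotation vector zero.** There are no carriers of type (III). By Corollary 4.3, there is a carrier of type (II), and hence a blocking direction. Make it horizontal. All lifted islands then have vertical extent at most some $M$, while their horizontal extents are unbounded. It remains to prove annularity.

After translations, there are paths $\alpha_n$ in lifted islands that lie in $\{|y|\le M+1\}$ and whose horizontal projections contain $[-n,n]$. Take a subsequential Hausdorff limit in the one-point compactification, and let $E$ be its part in the plane. Then $E$ separates $\{y>M+1\}$ from $\{y<-M-1\}$.

For each $k$, the set $\tilde f^k(E)$ is a limit of subsets of lifted islands. It therefore lies in a strip $\{|y-h_k|\le M\}$. By the separation property,
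$$\tilde f^k\{y>M+1\}\subset\{y\ge h_k-M\},\qquad \tilde f^k\{y<-M-1\}\subset\{y\le h_k+M\}.$$
The $\mathbb Z^2$-periodic function $\Delta_k=y\circ\tilde f^k-y$ thus satisfies $|\Delta_k-h_k|\le2M+2$. It vanishes at the lifts of $p$, so $|\Delta_k|\le4M+4$ for all $k$. Hence $f$ is annular along the horizontal direction. ∎

## 7. Proofs of the corollaries

**Corollary 2.** Assume that (1) and (2) fail. On the torus, every $\operatorname{Fix}(f^k)$ is then inessential by [KT14, Proposition 5.1]. So, in every genus, Theorem 1 applies with $C=\emptyset$ and gives the uniform bound. On the torus, the rest of (3) is [KT14, Theorem A].

In higher genus we adapt [KT14, §2.1]. Every point of $\operatorname{Ine}(f)$ lies in an island, obtained by filling in a component of the orbit of a small neighbourhood. Suppose $\operatorname{Ine}(f)$ contains an essential simple loop $\beta$. Cover $\beta$ by finitely many islands, all invariant under some $f^q$. Let $\tilde\beta$ be a lift, with stabilizer $\langle T\rangle$.

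Each lift $\tilde U$ of one of these islands satisfies $\tilde f^q\tilde U=R\tilde U$ for some $R\in G$. If two such lifts overlap, their boundedness implies that the corresponding elements $R^{-n}R'^{\,n}$ take finitely many values. This forces $R=R'$. So a single $R$ serves for all the lifts that meet $\tilde\beta$, and this $R$ commutes with $T$. All iterates of $\tilde\beta$ therefore stay within bounded distance of the axis of $T$. By Lemma 5.1, $f$ is annular, a contradiction.

Thus $\operatorname{Ine}(f)$ is inessential. Its components are periodic, since $f$ is nonwandering. The filling of a component is a periodic disk whose iterates are equal or disjoint, so it lies in $\operatorname{Ine}(f)$. Hence the components are disks. Finally, $\operatorname{Ess}(f)$ is the complement of a disjoint union of open disks, so it is a fully essential continuum. ∎

**Corollary 3.** Suppose $f$ is annular along a simple closed geodesic $c$, with constant $r$. Every lift of $c$ that separates $z$ from $\tilde f^n(z)$ passes within distance $r$ of one of these two points. Consider such lifts in their order along the geodesic segment from $z$ to $\tilde f^n(z)$. It follows that some component of $\tilde S\setminus\pi^{-1}(c)$ is within distance $r$ of both points.

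The homology class of any trajectory, closed up by a short arc, is therefore within bounded distance of the image of $H_1(S',\mathbb R)$ for some component $S'$ of $S\setminus c$. There are at most two such images, and they are proper rational subspaces. Their union contains the rotation set, contrary to hypothesis. So $C=\emptyset$ in Theorem 1. ∎

**Corollary 4.** We may assume that $f$ has a periodic point, since otherwise it has no islands. After passing to a power, $f$ is isotopic to the identity, to a nonzero power of a horizontal Dehn twist, or to a linear Anosov map. The first case is Corollary 2.

In the Dehn twist case, suppose the vertical rotation set is a single point. That point is rational, and [AZTG, Theorem 2] says that a lift of a power of $f$ has uniformly bounded vertical displacement. Otherwise the vertical rotation set is an interval, whose interior rational points are realized by periodic orbits ([Do]; see [AZTG, §1]). Let $P$ be the union of two periodic orbits with different vertical rotation numbers. In the Anosov case, let $P$ be any periodic orbit.

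No reducing annulus relative to $P$ is essential in $\mathbb T^2$. In the Anosov case there is no nonzero periodic homology class. In the twist case such an annulus would be horizontal and would force the two vertical rotation numbers to agree. So one piece carries all of $\pi_1(\mathbb T^2)$. This piece is pseudo-Anosov, because $f$ has infinite order on homology. By Lemma 3.1, both coordinate directions are blocking, which gives the uniform bound. ∎
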